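\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\Gal{\mathrm{Gal}}
\def\Is{\mathrm{Isog}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Pic{\mathrm{Pic}}
\def\fchar{\mathrm{char}}
\def\mult{\mathrm{mult}}
\def\Oc{{\mathcal O}}
\def\Lc{{\mathcal L}}
\def\Mc{{\mathcal M}}
\def\Nc{{\mathcal N}}
\def\Ec{{\mathcal E}}
\def\Gc{{\mathcal G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}

\title[Isogeny classes in finite characteristic]
{Finiteness of isogeny classes in finite characteristic: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a finitely generated field of characteristic $p$, a prime-to-$p$
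isogeny class contains only finitely many abelian varieties. We give
a short proof of this theorem of Zarhin that treats all $p$ and all
transcendence degrees alike. It does not assume the Zarhin--Mori
finiteness theorem, and it uses no moduli spaces, N\'eron models,
semistable reduction or equidistribution.
\end{abstract}

\maketitle

\section{Introduction}

For a field $K$ we fix an algebraic closure $\bar K$ and put
$\Gal(K)=\Aut(\bar K/K)$. Homomorphisms, isogenies, abelian
subvarieties and line bundles of abelian varieties over $K$ are
understood to be defined over $K$. The dual of an abelian variety $X$
is denoted by $X^t$, multiplication by $n$ by $[n]$, and translation
by $x$ by $\tau_x$. When $\fchar(K)\nmid n$, the symbol $X_n$ stands
for the kernel of $[n]$, regarded either as a finite \'etale
$K$-scheme or as a Galois module. As in \cite{Z14}, we let $\Is(X,K)$
be the set of isomorphism classes of abelian varieties over $K$ that
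admit an isogeny to $X$ of degree not divisible by $\fchar(K)$.

The following form of Tate's finiteness conjecture \cite{Tate} is due
to Zarhin \cite{Z74,Z76} for $p>2$ and to Mori for $p=2$, in both
cases with $p\nmid d$.

\begin{thm}[{\cite[Ch. XII, Cor. 2.4]{MB}, \cite[Th. 1.1]{Z14}}]
\label{ZM}
Let $K$ be finitely generated over $\F_p$. For every abelian variety
$X$ over $K$ and every $d\ge1$, only finitely many members of
$\Is(X,K)$ carry a polarization of degree $d$.
\end{thm}

Zarhin's proof rests on Mumford's theory of theta constants
\cite{MumEq} and excludes characteristic $2$. The proof in \cite{MB}
uses semistable reduction and the positivity of the Hodge bundle on
the moduli space; compare \cite[Ch. V]{FC}, where the moduli space is
compactified. The main theorem of \cite{Z14} removes the condition on
polarizations. It is deduced there from Theorem \ref{ZM}, which
carries nearly all of the difficulty.

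Over number fields, Xie and Yang \cite{XY} and Yap \cite{Yap} have
recently found another route to the isogeny theorem and to the
finiteness of isogeny classes. They reduce these statements to the
case of finite fields by means of non-archimedean equidistribution of
torsion points. (Yap notes that Arakelov--Green functions may be used
instead.) Torsion points are central for us too, but all that we need
about their arithmetic is a one-line inequality, namely
\eqref{ineq} below.

\section{Main results}
\label{main}

In this section $K$ is finitely generated over $\F_p$, and $p$ is any
prime. We prove the following statement without using Theorem
\ref{ZM}, which it contains.

\begin{thm}[{\cite[Th. 2.1]{Z14}}]
\label{finite}
For every abelian variety $A$ over $K$, the set $\Is(A,K)$ is finite.
\end{thm}

The heart of the proof is the next assertion.

\begin{thm}
\label{roof}
Let $X$ be an abelian variety of dimension $g\ge1$ over $K$, let
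$\Lc$ be a symmetric very ample line bundle on $X$, and let
$\ell\ne p$ be a prime greater than the self-intersection number
$\delta=(\Lc^g)$. Up to isomorphism, there are only finitely many
abelian varieties $Y$ over $K$ for which one can find a very ample
line bundle $\Mc$ on $Y$ and isogenies
$$X\xleftarrow{\ \pi\ }Z\xrightarrow{\ f\ }Y$$
such that $\deg(\pi)=\deg(f)$ is prime to $p\ell$ and
$f^*\Mc\cong\pi^*\Lc$.
\end{thm}

Here is the idea. Restriction to $Y_\ell\cong X_\ell$ turns
$H^0(Y,\Mc)$ into a subspace $W$ of the \emph{fixed} vector space
$H^0(X_\ell,\Lc|_{X_\ell})$, and $W$ determines $Y$. The sections of
$\Mc$ are obtained from those of $\Lc$ by pulling back, translating
and averaging. In characteristic $p$ these operations do not increase
the bound for the values of a section at torsion points. So $W$ has
bounded height and lies in a finite set.

We also give short deductions of the analogues of Tate's conjecture
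with finite coefficients.

\begin{cor}[{\cite[Cor. 2.3]{Z14}}]
\label{ss}
For every abelian variety $A$ over $K$ there is a positive integer
$r$, prime to $p$, such that:
\begin{itemize}
\item[(i)] each $B\in\Is(A,K)$ is the target of an isogeny
$\beta:A\to B$ with $\ker(\beta)\subset A_r$;
\item[(ii)] if $p\nmid n$ and $W\subset A_n$ is a Galois submodule,
then $rW\subset u(A_n)\subset W$ for some $u\in\End(A)$.
\end{itemize}
Moreover, the Galois module $A_\ell$ is semisimple for all
sufficiently large primes $\ell$.
\end{cor}

\begin{thm}[{\cite[Th. 2.5 and 2.6]{Z14}}]
\label{hom}
For any abelian varieties $A,B$ over $K$ there is a positive integer
$h$ with the following property. If $p\nmid n$ and $m=n/(n,h)$, then
every $u_n\in\Hom_{\Gal(K)}(A_n,B_n)$ agrees on $A_m$ with some
$u\in\Hom(A,B)$.
\end{thm}

\begin{rem}
Apart from textbook algebraic geometry and basic facts from
\cite{Mumford}, the only result that we quote without proof is
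Theorem \ref{LOZ}. It is valid over every field, and it is also used
in \cite{Z14}. We combine it with the quaternion trick in the same
way as \cite[Th. 3.1]{Z14} does. Our contribution is the direct proof
of Theorem \ref{roof}, which takes the place of Theorem \ref{ZM}.
\end{rem}

Section \ref{general} collects three facts that hold over any field.
Section \ref{values} contains the bounds for values of sections. The
results stated above are proven in Section \ref{proofs}, and Section
\ref{conclude} comments on the hypotheses and on further consequences.

\section{Polarizations and points of order $\ell$}
\label{general}

In this section $K$ is arbitrary. For a homomorphism
$\lambda:X\to X^t$, let $\Lc_\lambda$ be the pull-back of the
Poincar\'e bundle under $(1,\lambda):X\to X\times X^t$. For every
homomorphism $u:Z\to X$ we have
\begin{equation}
\label{funct}
u^*\Lc_\lambda\cong\Lc_{u^t\lambda u}.
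\end{equation}
Taking $u=-1$ shows that $\Lc_\lambda$ is symmetric. A polarization
is a homomorphism $\lambda$ such that $\lambda^t=\lambda$ and
$\Lc_\lambda$ is ample. In that case $\Lc_\lambda^{3}$ is very ample
\cite[Sect. 17]{Mumford}. For a homomorphism $u$ we write $u^{(j)}$
for the product $u\times\dots\times u$ with $j$ factors.

We need Zarhin's quaternion trick \cite{Z77}, \cite[Sect. 7]{Z08}
together with the isogeny that it produces, so we recall the proof.

\begin{lem}
\label{trick}
Let $\mu$ be a polarization of an abelian variety $B$, and put
$Y=B^4\times(B^t)^4$. There are an isogeny $f:B^8\to Y$ of degree
$\deg(\mu)^4$ and a principal polarization $\nu$ of $Y$ such that
$f^t\nu f=\mu^{(8)}$.
\end{lem}

\begin{proof}
Put $\kappa=\mu^{(4)}$, and choose $n\ge1$ and
$\kappa':(B^t)^4\to B^4$ with $\kappa'\kappa=n$. By the four squares
theorem there is a quaternion with integer coefficients and norm
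$n-1$. Multiplication by it is an integer $4\times4$ matrix $\alpha$
with $\alpha^T\alpha=n-1$. Integer matrices act on $B^4$ and
$(B^t)^4$ and commute with $\kappa$, and duality transposes them. Put
$$f(x,y)=(x-\alpha y,\ \kappa y),\qquad
\nu(x,\xi)=(\kappa x+\alpha\xi,\ \alpha^Tx+\kappa'\xi).$$
Then $f$ is an isogeny of degree $\deg(\kappa)$. We have
$\nu f(x,y)=(\kappa x,\alpha^Tx+y)$ and
$f^t(\xi,y)=(\xi,\kappa y-\alpha^T\xi)$, whence
$f^t\nu f=\kappa\times\kappa$. It follows that $\deg(\nu)=1$ and
$\nu^t=\nu$. By \eqref{funct}, $f^*\Lc_\nu$ is ample, and therefore
so is $\Lc_\nu$.
\end{proof}

The next statement is a consequence of the Jordan--Zassenhaus
theorem.

\begin{thm}[{Lenstra--Oort--Zarhin \cite{LOZ}; see also
\cite[Th. 3.2]{Z08}}]
\label{LOZ}
The abelian subvarieties of an abelian variety $Y$ over $K$ form
finitely many orbits under $\Aut(Y)$.
\end{thm}

Finally, a crude count of torsion points on a divisor shows that an
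embedded abelian variety can be recovered from its points of order
$\ell$. (For a sharp count on complex theta divisors see
\cite{Pareschi}.)

\begin{lem}
\label{zero}
Let $Y$ be an abelian variety of dimension $g\ge1$ over $\bar K$,
embedded in a projective space with degree $\delta$. Let
$\ell>\delta$ be a prime different from $\fchar(K)$. Then every form
of degree $e\le\delta$ that vanishes on $Y_\ell$ vanishes on $Y$, and
$Y$ is the set of common zeros of these forms.
\end{lem}

\begin{proof}
Suppose that such a form does not vanish on $Y$. It cuts out a divisor
$D\supset Y_\ell$ on $Y$; put $D'=[\ell]_*D$. As $[\ell]$ is \'etale,
$$\mult_0(D')=\sum_{y\in Y_\ell}\mult_y(D)\ge\ell^{2g}.$$
If $H$ is a hyperplane section of $Y$, then $[\ell]^*H$ is numerically
equivalent to $\ell^2H$, so the projection formula gives
$$\deg(D')=\bigl(D\cdot([\ell]^*H)^{g-1}\bigr)
=\ell^{2g-2}e\delta<\ell^{2g}.$$
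This is impossible, since by B\'ezout's theorem the multiplicity of an
effective cycle at a point is at most its degree.

The last assertion follows because a projective variety of degree
$\delta$ is an intersection of hypersurfaces of degree at most
$\delta$, namely of cones over it.
\end{proof}

\section{Values of sections at preperiodic points}
\label{values}

From now on $K$ is finitely generated over $\F_p$.

\begin{sect}
Choose a transcendence basis $t_1,\dots,t_d$ of $K$ over $\F_p$
(possibly empty). Put $R=\F_p[t_1,\dots,t_d]$, and let $K_0$ be its
field of fractions, so that $K/K_0$ is finite. The total degree
defines a non-archimedean absolute value $|a|_\infty=2^{\deg(a)}$ on
$K_0$. For real $c\ge1$, let $\Omega(c)$ be the set of all
$a\in\bar K$ that are integral over $R$ and satisfy $|a|\le c$ for
every extension $|\cdot|$ of $|\cdot|_\infty$ to $\bar K$. This set is
an \emph{additive group}, it is stable under $\Aut(\bar K/K_0)$, and
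$\Omega(c)\Omega(c')\subset\Omega(cc')$.
\end{sect}

The following lemma is a form of Northcott's finiteness theorem.

\begin{lem}
\label{northcott}
Fix $c\ge1$, a positive integer $N$ and a finite extension
$E\subset\bar K$ of $K_0$. There are only finitely many subspaces
$W\subset E^N$ such that $W\otimes_E\bar K$ is spanned by vectors with
all coordinates in $\Omega(c)$.
\end{lem}

\begin{proof}
It suffices to confine to a finite set the entries $x\in E$ of the
reduced row echelon basis of $W$. By Cramer's rule, $x$ is, up to
sign, a ratio of minors of a matrix with entries in $\Omega(c)$. Thus
$x=a/b$ with $a,b\in\Omega(c^N)$.

Let $\Phi\in R[U]$ be the minimal polynomial of $x$ over $K_0$, scaled
to have coprime coefficients in $R$. Let $e\le[E:K_0]$ be its degree,
and put $j=[K_0(a,b):K_0(x)]$. The norm of $bU-a$ from $K_0(a,b)$ to
$K_0$ is a product of $ej$ conjugates of $bU-a$ (with repetitions in
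the inseparable case). So its coefficients lie in $R$ and have
absolute value at most $c^{Nej}$. This norm equals $w\Phi^j$ for some
$w\in K_0^*$, and $w\in R$ by Gauss's lemma. The total degree in
$t_1,\dots,t_d$ is additive on products in $R[U]$, so the coefficients
of $\Phi$ have absolute value at most $c^{Ne}$. As $\F_p$ is finite,
this leaves finitely many $\Phi$, and hence finitely many $x$.
\end{proof}

\begin{sect}
\label{cone}
For a line bundle $\Lc$ on an abelian variety $X$, let $C(\Lc)\to X$
be the total space of $\Lc^{-1}$ with the zero section removed.
Sections of $\Lc^j$ are the regular functions on $C(\Lc)$ that are
homogeneous of degree $j$ on the fibers.

In the rest of this section we work over $\bar K$, and we fix $X$ and
a symmetric very ample $\Lc$. We also fix an isomorphism
$\Lc^4\cong[2]^*\Lc$ \cite[Sect. 6]{Mumford}. It turns
$P\mapsto P^{\otimes4}$ into a morphism
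$$F:C(\Lc)\to C(\Lc)$$
that covers $[2]$ and satisfies $F(aP)=a^4F(P)$ for $a\in\bar K^*$. A
point is called \emph{preperiodic} if its forward orbit is finite.

There is a preperiodic point above each $x\in X(\bar K)$ of odd order.
Indeed, $2^jx=x$ for some $j\ge1$. Then $F^j$ acts on the fiber above
$x$ by a map of the form $a\mapsto ba^{4^j}$, and such a map has a
fixed point in $\bar K^*$.
\end{sect}

The proof of the next lemma is the classical argument of Northcott
\cite{Northcott}, carried out on $C(\Lc)$ for one absolute value at a
time.

\begin{lem}
\label{bounded}
There are a basis $s_0,\dots,s_k$ of $H^0(X,\Lc)$ and a constant
$c\ge1$ such that $s_i(P)\in\Omega(c)$ for all $i$ and all preperiodic
$P\in C(\Lc)$.
\end{lem}

\begin{proof}
Start with any basis. The sections $s_j\circ F$ of $\Lc^4$ have no
common zero. By Serre's vanishing theorem, for large $n$ every section
of $\Lc^{n+4}$ is a combination of them with coefficients in
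$H^0(X,\Lc^n)$, and every section of $\Lc^n$ is a form in the $s_i$.
Hence
$$s_i^{\,n+4}=\sum_j Q_{ij}(s_0,\dots,s_k)\cdot(s_j\circ F)$$
with forms $Q_{ij}$ of degree $n$. Multiplying all $s_i$ by a nonzero
$w\in R$ replaces $Q_{ij}$ by $w^3Q_{ij}$. So we may assume that the
coefficients of the $Q_{ij}$ are integral over $R$. They then lie in
$\Omega(c)$ for some $c\ge1$.

Let $|\cdot|$ be an absolute value on $\bar K$, necessarily
non-archimedean, for which these coefficients are bounded by $q\ge1$.
Put $\|P\|=\max_i|s_i(P)|>0$. The identities above give
\begin{equation}
\label{ineq}
\|P\|^4\le q\,\|F(P)\|.
\end{equation}
At a point of a finite forward orbit where $\|\cdot\|$ is largest,
this yields $\|P\|^3\le q$. Therefore $\|P\|\le q$ for every
preperiodic $P$.

For the extensions of $|\cdot|_\infty$ we may take $q=c$. For the
extensions of the absolute values attached to prime elements of $R$ we
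may take $q=1$. Since $R$ is factorial, the latter bounds show that
$s_i(P)$ is integral over $R$.
\end{proof}

\begin{sect}
Keep the $s_i$ and $c$ of Lemma \ref{bounded}. Let $\pi:Z\to X$ be an
isogeny of degree prime to $p$, and put $\Nc=\pi^*\Lc$. On
$C(\Nc)=Z\times_XC(\Lc)$ we have the self-map
$$F_Z(z,P)=(2z,F(P)).$$
Call $s\in H^0(Z,\Nc)$ \emph{small} if its values at all preperiodic
points of $F_Z$ lie in $\Omega(c)$. The small sections form an
additive group, which contains the $\pi^*s_i$. We stress that $c$ does
not depend on $Z$.

Let $\Gc$ be Mumford's theta group of $\Nc$, that is, the group of
automorphisms of $C(\Nc)$ that commute with scalars and cover
translations of $Z$. An element of $\Gc$ covering $\tau_z$ is the same
thing as an isomorphism $\tau_z^*\Nc\cong\Nc$.
\end{sect}

\begin{lem}
\label{small}
With this notation:
\begin{itemize}
\item[(i)] if $s$ is small and $\gamma\in\Gc$ has finite order, then
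$s\circ\gamma$ is small;
\item[(ii)] the small sections span $H^0(Z,\Nc)$;
\item[(iii)] if $f:Z\to Y$ is an isogeny of degree prime to $p$ and
$\Mc$ is a line bundle on $Y$ with $f^*\Mc\cong\Nc$, then the subspace
$f^*H^0(Y,\Mc)$ of $H^0(Z,\Nc)$ is spanned by small sections.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $\gamma$ covers $\tau_z$ and $\gamma^n=1$. The maps
$F_Z\gamma$ and $\gamma^2F_Z$ both cover $y\mapsto2y+2z$, and both are
homogeneous of degree $4$. Their ratio is thus a regular function on
$Z$, so
$$F_Z\gamma=\zeta\gamma^2F_Z\qquad\text{for some }\zeta\in\bar K^*.$$
By induction $F_Z\gamma^i=\zeta^i\gamma^{2i}F_Z$, and the case $i=n$
gives $\zeta^n=1$. Hence $\gamma$ and $\zeta$ generate a finite group
$\Gamma$, and $F_Z\Gamma\subset\Gamma F_Z$. If a point $P$ has forward
orbit $O$, then the forward orbit of $\gamma(P)$ lies in $\Gamma O$.
So $\gamma$ sends preperiodic points to preperiodic points.

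(ii) The covering $\pi$ is \'etale and Galois, with commutative group
of order prime to $p$. So $\pi_*\Oc_Z$ is the direct sum of its
eigensheaves $\Ec_\chi$, where $\chi$ runs over the characters of
$\ker(\pi)$. Each $\Ec_\chi$ is a line bundle of finite order, and the
natural map $\pi^*\Ec_\chi\to\Oc_Z$ is an isomorphism
\cite[Sect. 7]{Mumford}. By the projection formula,
$$H^0(Z,\Nc)=\bigoplus_\chi\pi^*H^0(X,\Lc\otimes\Ec_\chi).$$
Fix $\chi$. Having finite order, $\Ec_\chi$ lies in $\Pic^0(X)$. As
$\Lc$ is ample, $\Lc\otimes\Ec_\chi\cong\tau_x^*\Lc$ for some $x$
\cite[Sect. 8, Th. 1]{Mumford}. Choose $z$ with $\pi(z)=x$. The
isomorphism
$$\tau_z^*\Nc=\pi^*\tau_x^*\Lc\cong\pi^*(\Lc\otimes\Ec_\chi)\cong\Nc$$
defines an element $\gamma\in\Gc$ such that the sections
$(\pi^*s_i)\circ\gamma$ span the summand attached to $\chi$. Since
$\Nc$ is ample, the translations that preserve its class form a finite
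group \cite[Sect. 6]{Mumford}. So some power of $\gamma$ is a scalar,
and after multiplying $\gamma$ by a scalar we may assume that it has
finite order. Now these sections are small by (i).

(iii) The isomorphism $C(\Nc)\cong Z\times_YC(\Mc)$ lifts $\ker(f)$ to
a finite subgroup $G$ of $\Gc$, and $f^*H^0(Y,\Mc)$ is the space of
$G$-invariant sections. Since $p\nmid\#G$, the linear map
$s\mapsto\sum_{\gamma\in G}s\circ\gamma$ sends $H^0(Z,\Nc)$ onto this
space. It sends small sections to small sections by (i), and it
remains to apply (ii).
\end{proof}

\begin{rem}
Part (i) is an elementary counterpart of the invariance of canonical
metrics under finite subgroups of theta groups, which is familiar from
the work of Moret-Bailly \cite{MB} and Bost \cite{Bost}. The
decomposition in (ii) belongs to Mumford's theory \cite{MumEq}. The
idea of controlling theta values along an isogeny of degree prime to
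$p$ goes back to Zarhin \cite{Z74,Z76}.
\end{rem}

\section{Proof of main results}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{roof}]
Consider the $K$-vector space $V=H^0(X_\ell,\Lc|_{X_\ell})$ of
dimension $N=\ell^{2g}$. Fix $F$ and $c$ as in Section \ref{values}.
Above each $x\in X_\ell(\bar K)$ fix a preperiodic point
$P_x\in C(\Lc)$; this is possible by \ref{cone}, because
$\ell>\delta\ge2$. Let $E/K$ be a finite extension over which all the
$P_x$ are rational. Evaluation at these points identifies
$V\otimes_KE$ with $E^N$. All these choices are independent of $Y$.

Now take $Y,\Mc,Z,\pi,f$ as in the statement, together with an
isomorphism $f^*\Mc\cong\pi^*\Lc$. Since $\deg(f)=\deg(\pi)$, we have
$(\Mc^g)=\delta$. Since this common degree is prime to $\ell$, we
obtain identifications over $K$
$$Y_\ell\cong Z_\ell\cong X_\ell,\qquad
\Mc|_{Y_\ell}\cong\Lc|_{X_\ell}.$$
So restriction to $Y_\ell$ is a $K$-linear map $H^0(Y,\Mc)\to V$. It
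is injective by Lemma \ref{zero} with $e=1$. Let $W\subset V$ be its
image.

\emph{The subspace $W$ determines $Y$.} The bundle $\Mc$ embeds $Y$
over $K$ in the projective space $\PP(W^*)$ of lines in $W^*$. On
$Y_\ell\cong X_\ell$ this embedding is the map $X_\ell\to\PP(W^*)$
defined by the sections $W\subset H^0(X_\ell,\Lc|_{X_\ell})$, which
depends only on $W$. By Lemma \ref{zero}, this map determines $Y$ as a
closed $K$-subvariety of $\PP(W^*)$. It also determines the origin of
$Y$, and hence the group law.

\emph{There are finitely many possible $W$.} For $x\in X_\ell(\bar K)$
let $z_x$ be the point of $Z_\ell(\bar K)$ with $\pi(z_x)=x$. The
point $(z_x,P_x)$ of $C(\pi^*\Lc)$ is preperiodic under $F_Z$, since
both of its coordinates have finite orbits. The space
$W\otimes_K\bar K\subset\bar K^N$ consists of the vectors
$$\bigl((f^*s)(z_x,P_x)\bigr)_x,\qquad s\in H^0(Y,\Mc)\otimes_K\bar K.$$
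By Lemma \ref{small}(iii), it is spanned by vectors with coordinates
in $\Omega(c)$. Lemma \ref{northcott} leaves finitely many
possibilities for $W\otimes_KE$, and therefore for $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We may assume that $A\ne0$. We first show the following.
\begin{itemize}
\item[$(*)$] \emph{For every sufficiently large prime $\ell$, only
finitely many $B$, up to isomorphism, admit an isogeny $B\to A$ of
degree prime to $p\ell$.}
\end{itemize}
Put $A'=A^3\times(A^t)^4$. By Lemma \ref{trick}, $A\times A'$ has a
principal polarization $\lambda$. Put $X=(A\times A')^8$ and
$\Lc=\Lc_{\lambda^{(8)}}^{3}$, and let $\ell$ be a prime greater than
both $p$ and $(\Lc^{\dim X})$.

An isogeny $B\to A$ of degree $m$ prime to $p\ell$ gives an isogeny
$u:B\times A'\to A\times A'$ of degree $m$, and $\mu=u^t\lambda u$ is
a polarization of degree $m^2$. Put $Z=(B\times A')^8$ and
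$\pi=u^{(8)}:Z\to X$. Lemma \ref{trick}, applied to
$(B\times A',\mu)$, provides $f:Z\to Y$ and $\nu$. Both $\pi$ and $f$
have degree $m^8$, and \eqref{funct} gives
$$f^*\Lc_\nu^{3}\cong\Lc_{\mu^{(8)}}^{3}\cong\pi^*\Lc.$$
By Theorem \ref{roof} there are finitely many possible $Y$. Since $B$
is a direct factor of $Y$, Theorem \ref{LOZ} gives $(*)$.

Now fix one such $\ell$. Any isogeny $B\to A$ of degree prime to $p$
factors as $B\to B'\to A$, where $B'$ is the quotient of $B$ by the
$\ell$-primary part of the kernel. By $(*)$ there are finitely many
possible $B'$. The degree of $B\to B'$ is a power of $\ell$. So $(*)$,
applied to $B'$ and a large prime different from $\ell$, shows that
each $B'$ arises from finitely many $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ss}]
We follow \cite[Sect. 8]{Z08} and \cite[Sect. 3]{Z14}. For each of the
finitely many $B\in\Is(A,K)$ choose an isogeny $A\to B$ of degree
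prime to $p$. The product $r$ of these degrees satisfies (i).

For (ii), put $B=A/W$, and let $v:B\to A$ be the isogeny induced by
$[n]$. Its degree is prime to $p$, and $v(B_n)=W$. Take $\beta$ as in
(i) and $\beta':B\to A$ with $\beta\beta'=r$. Then
$rB_n\subset\beta(A_n)\subset B_n$, so $u=v\beta$ satisfies
$rW\subset u(A_n)\subset W$.

Finally, $\End(A)\otimes\Q$ is semisimple, so the trace form of
$\End(A)$ has nonzero discriminant $\Delta$. Let $\ell\nmid pr\Delta$.
Then $\End(A)\otimes\F_\ell$ has a nondegenerate trace form and is
therefore semisimple. By (ii), every Galois submodule $W$ of $A_\ell$
is the image of an element $u$ of this algebra. The right ideal
generated by $u$ is generated by an idempotent $\varepsilon$. Then
$W=\varepsilon(A_\ell)$, and $(1-\varepsilon)(A_\ell)$ is a
Galois-stable complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Let $i:B'\hookrightarrow Y$ be an abelian subvariety and $\lambda$ a
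polarization of $Y$. Then $i^t\lambda i$ is an isogeny, so a suitable
multiple of $(i^t\lambda i)^{-1}i^t\lambda$ is a homomorphism
$Y\to B'$ that acts on $B'$ as a positive integer $h$. By Theorems
\ref{finite} and \ref{LOZ}, the pairs $(Y,B')$ with
$Y\in\Is(A\times B,K)$ fall into finitely many isomorphism classes. So
we can choose one $h$ that serves for all of them.

Given $u_n$, let $\pi:A\times B\to Y$ be the quotient by the graph of
$u_n$. Then $Y\in\Is(A\times B,K)$. The graph is \'etale and meets
$0\times B$ trivially, so $\pi$ embeds $B$ in $Y$. Hence there is
$\rho:Y\to B$ with $\rho\pi(0,y)=hy$. In other words,
$$\rho\pi(x,y)=hy-w(x)\qquad\text{for some }w\in\Hom(A,B).$$
This map kills the graph, so $w=hu_n$ on $A_n$. Put $e=(n,h)$. Then
$w$ kills $A_e$, so $w=ew'$ with $w'\in\Hom(A,B)$. It follows that
$w'=(h/e)u_n$ on $eA_n=A_m$. As $h/e$ is prime to $m$, a suitable
multiple $u$ of $w'$ agrees with $u_n$ on $A_m$.
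\end{proof}

\section{Concluding remarks}
\label{conclude}

\begin{itemize}
\item
Positive characteristic makes all absolute values non-archimedean.
This is why the sum in Lemma \ref{small}(iii) stays small however many
terms it has. The finiteness of the field of constants enters in Lemma
\ref{northcott}. The hypothesis that degrees are prime to $p$ enters
in Lemma \ref{small}(ii) and (iii). It cannot be dropped, as the
Frobenius twists of an elliptic curve with transcendental
$j$-invariant show. We never use the separability of $[2]$, so $p=2$
needs no special treatment.

\item
Theorem \ref{hom} with $n=\ell\nmid ph$ shows that $\Hom(A,B)$ maps
onto $\Hom_{\Gal(K)}(A_\ell,B_\ell)$, which is
\cite[Cor. 2.7]{Z14}. Taking $n=\ell^j$ for any prime $\ell\ne p$ and
letting $j$ grow, we see that $\Hom(A,B)$ is dense in the module of
Galois homomorphisms between the $\ell$-adic Tate modules of $A$ and
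$B$. This gives Tate's conjecture on homomorphisms over $K$.

\item
The remaining results of \cite[Sect. 2]{Z14}, on Galois images and on
torsion in infinite extensions, are applications of Theorem \ref{ZM}
and of the statements of Section \ref{main}. We have not reproved
them. Their derivations in \cite{Z14} apply without change.
\end{itemize}

\end{document}
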